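# A short proof of fixation for distributed clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed clustering process on $\mathbb Z^d$, each vertex repeatedly sends all its resource to the richest vertex in its neighbourhood. Hilário, Louidor, Newman, Rolla, Sheffield and Sidoravicius proved that, for every translation-invariant initial law, the flow at each vertex almost surely stops. We give a short, self-contained proof that uses only first moments. It also shows that the probability that a vertex sends resource away after time $n$ is within a constant factor of the probability that it is emptied after time $n$.

## 1. Introduction

### The model and the theorem

Let $N(x)$ consist of $x\in\mathbb Z^d$ and its $2d$ neighbours. At time $m=0,1,2,\dots$ the vertex $x$ holds an amount $C_m(x)\in[0,\infty]$. It is *empty* if $C_m(x)=0$ and *occupied* otherwise.

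If $x$ is empty, set $a_m(x)=x$. If $x$ is occupied, let $a_m(x)$ be a maximizer of $C_m$ on $N(x)$. An occupied vertex with several maximizers has a *tie*, and it chooses among them uniformly, using fresh independent randomness. All vertices update simultaneously:
$$
C_{m+1}(y)=\sum_{x:\,a_m(x)=y}C_m(x).
$$

Let $r_n$ be the probability that the origin is occupied at time $n$ and empty at some later time.

**Theorem 1.** *Let $d\ge1$, and let $C_0$ have any translation-invariant law on $[0,\infty]^{\mathbb Z^d}$. Then $r_n\to0$, and for every $n\geq 0$,*
$$
r_n\;\le\;\mathbb P\big(a_m(0)\ne0\text{ for some }m\ge n\big)\;\le\;(8d+6)\,r_n. \tag{1}
$$
*In particular, almost surely the flow at each vertex stops after finitely many steps.*

### Previous results

Coffman, Courtois, Gilbert and Piret [5] introduced the model and analysed it on the line. Van den Berg and Meester [4] proved fixation for a class of integer-valued i.i.d. initial data. They also showed that $a_m(x)$ is eventually constant for continuous i.i.d. data on $\mathbb Z^2$. In the latter setting, van den Berg and Ermakov [2] reduced fixation to a finite computation and gave Monte Carlo evidence for it.

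Fixation in full generality is Theorem 1.1 of Hilário, Louidor, Newman, Rolla, Sheffield and Sidoravicius [6]. Theirs is the only previous proof that I know of. Van den Berg, Hilário and Holroyd [3] later showed that, for $d\geq 2$, resource can escape to infinity even though every vertex fixates.

The proof in [6] first uses two Borel–Cantelli arguments to show that each vertex sees finitely many mergers and ties. It then has four further stages:

1. a classification of vertices into three limiting types (Lemma 2.3);
2. a combinatorial argument over $2d$ consecutive steps, showing that the gap between an occupied vertex and the maximum in its neighbourhood tends to zero (Corollary 2.4);
3. an estimate, uniform in time $n$, on gaps in $(0,\delta)$ for piles that come from at most $k$ initial vertices (Lemma 2.5);
4. a tail bound on the number of those initial vertices, followed by successive limits in $n$, $\delta$ and $k$.

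### What is new

The proof below needs neither the Borel–Cantelli arguments nor these four stages. Two observations replace them.

- Measured on a bounded scale, the gaps at a vertex have **summable expectations**. This is a one-line computation.
- We tag the pile at the origin **at a late time** and follow it **only until its first merger or tie**. Up to that moment the motion of piles is injective. Hence every first-moment bound at a fixed vertex also holds along the tagged trajectory.

With high probability the tagged pile never meets a merger or a tie. Its gaps are then both summable and nondecreasing, so they are all zero and the pile never moves. The resulting bound (1) also appears to be new.

Three ingredients come from earlier work, and all three are proved again here. The balance (3) between mergers and emptied vertices is from [4]. Treating a tie by conditioning on all other choices is the idea of [6, Lemma 2.2]. The monotonicity of the gap in Step 2 is observed in the proof of [6, Lemma 2.5].

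Section 2 is the entire proof of Theorem 1 and uses no cited result. Section 3 is an optional extension to other graphs.

## 2. Proof of Theorem 1

We use one form of the mass-transport principle. Let a set $U\subseteq\mathbb Z^d$, a map $\varphi:U\to\mathbb Z^d$ and a function $h:\mathbb Z^d\to[0,1]$ be built from the process by rules that commute with translations. Splitting according to $y=\varphi(0)$ and translating by $-y$ gives
$$
\mathbb E\big[h(\varphi(0));\,0\in U\big]
=\sum_y\mathbb E\big[h(0);\,-y\in U,\ \varphi(-y)=0\big]
=\mathbb E\big[h(0)\,|\varphi^{-1}(0)|\big]. \tag{2}
$$

Put
$$
D_m(y)=|a_m^{-1}(y)|,\qquad \varepsilon_m=\mathbb P\big(D_m(0)=0\big).
$$
Occupied vertices choose occupied vertices, and empty vertices choose themselves. So empty vertices stay empty, and $D_m(0)=0$ exactly when the origin is occupied at time $m$ and empty at time $m+1$. This happens for at most one $m$. Therefore
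$$
\sum_{m\geq 0}\varepsilon_m\le1\qquad\text{and}\qquad r_n=\sum_{m\ge n}\varepsilon_m\longrightarrow0 .
$$
The lower bound in (1) holds because $D_m(0)=0$ implies $a_m(0)\neq0$.

Say that $x$ has a *merger* at time $m$ if another vertex makes the same choice, that is, if $D_m(a_m(x))\ge2$. Let $f(t)=t/(1+t)$, with $f(\infty)=1$, and define the *gap*
$$
g_m(x)=f\big(C_m(a_m(x))\big)-f\big(C_m(x)\big)\in[0,1].
$$
Since $f$ is strictly increasing, a vertex with zero gap and no tie has $a_m(x)=x$.

### Step 1. Gaps, mergers and ties are controlled by $\varepsilon_m$

Write $D=D_m(0)$. Taking $\varphi=a_m$ and $h\equiv1$ in (2) gives $\mathbb ED=1$, so
$$
\mathbb E(D-1)^+=\mathbb E(D-1)^-=\varepsilon_m. \tag{3}
$$
Taking instead $h=f\circ C_m$, and then $h=\mathbf 1\{D_m\ge2\}$, gives
$$
\mathbb E\,g_m(0)=\mathbb E\big[(D-1)f(C_m(0))\big]\le\mathbb E(D-1)^+=\varepsilon_m, \tag{4}
$$
$$
\mathbb P(0\text{ has a merger at time }m)=\mathbb E[D;\,D\ge2]\le2\,\mathbb E(D-1)^+=2\varepsilon_m. \tag{5}
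$$

For ties, condition on $C_m$ and on all the choices $a_m(x)$ with $x\ne0$. If the origin has a tie, it has at least two equally likely choices. Distinct choices $y,y'$ give different values of $D_m(y)$, so at most one choice makes $D_m\equiv1$ on $N(0)$. Also $\mathbb P(D\neq1)\le\mathbb E|D-1|=2\varepsilon_m$ by (3). Hence
$$
\mathbb P(0\text{ has a tie at time }m)\le2\sum_{y\in N(0)}\mathbb P\big(D_m(y)\ne1\big)\le4(2d+1)\,\varepsilon_m. \tag{6}
$$

### Step 2. The gap of a pile cannot shrink without a merger

Suppose that $x$ has no merger at time $m$, and let $y=a_m(x)$. We claim that $g_{m+1}(y)\ge g_m(x)$.

If $x$ is empty, then $g_m(x)=0$ and there is nothing to prove. Otherwise $C_{m+1}(y)=C_m(x)>0$. The pile that was at $y$ has gone to $a_m(y)\in N(y)$, so
$$
C_{m+1}\big(a_{m+1}(y)\big)\ge C_{m+1}\big(a_m(y)\big)\ge C_m(y).
$$
Thus $g_{m+1}(y)\ge f(C_m(y))-f(C_m(x))=g_m(x)$.

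### Step 3. Follow one pile

Fix $n$, and define trajectories by $X_n(x)=x$ and $X_{m+1}(x)=a_m(X_m(x))$ for $m\ge n$. Let $b_m(x)$ be the indicator that $x$ has a merger or a tie at time $m$. For $n\le m\le\infty$ put
$$
U_m=\{x:\ b_k(X_k(x))=0\text{ for all }n\le k<m\}.
$$
Two trajectories can meet only through a merger, so for finite $m$ the map $X_m$ is injective on $U_m$. Applying (2) to its restriction to $U_m$ gives
$$
\mathbb E\big[h(X_m(0));\,0\in U_m\big]\le\mathbb E\,h(0). \tag{7}
$$

First take $h=b_m$. Splitting according to the time of the first merger or tie, and using (5) and (6), we get
$$
\mathbb P(0\notin U_\infty)=\sum_{m\ge n}\mathbb E\big[b_m(X_m(0));\,0\in U_m\big]\le\sum_{m\ge n}\mathbb E\,b_m(0)\le(8d+6)\,r_n. \tag{8}
$$

Next take $h=g_m$. Since $U_\infty\subseteq U_m$, (4) gives
$$
\mathbb E\Big[\sum_{m\ge n}g_m(X_m(0));\ 0\in U_\infty\Big]\le\sum_{m\ge n}\varepsilon_m\le1.
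$$
So, almost surely on $\{0\in U_\infty\}$, the nonnegative sequence $\big(g_m(X_m(0))\big)_{m\geq n}$ is summable. By Step 2 it is also nondecreasing, so it is identically zero. The trajectory meets no ties, so it never leaves the origin. That is, $a_m(0)=0$ for all $m\ge n$. Together with (8), this proves (1).

Letting $n\to\infty$ shows that almost surely $a_m(0)=0$ for all large $m$. By translation invariance, almost surely every vertex eventually stops sending resource away. Each vertex has finitely many neighbours, so it also eventually stops receiving resource from them. $\qquad\blacksquare$

## 3. Other graphs

The authors of [6] note that their theorem extends to unimodular transitive graphs and to periodic graphs. Our proof covers these cases too. With a slightly longer estimate for ties, it gives a universal constant and needs no bound on the degrees.

Let $(G,o,C_0)$ be a random connected, locally finite, rooted graph with vertex marks in $[0,\infty]$. Following [1], call it *unimodular* if
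$$
\mathbb E\sum_yF(o,y)=\mathbb E\sum_xF(x,o) \tag{9}
$$
for every nonnegative, measurable, isomorphism-invariant function $F$ of the marked graph and two of its vertices.

This includes initial laws that are invariant under a transitive unimodular group of automorphisms. It also includes periodic graphs on $\{1,\dots,J\}\times\mathbb Z^d$ with translation-invariant initial data: take the component of $o=(j,0)$, with $j$ uniform. Define the process and $r_n$ as before, with $o$ as the origin.

**Theorem 2.** *If $(G,o,C_0)$ is unimodular, then $r_n\to0$ and*
$$
r_n\le\mathbb P\big(a_m(o)\ne o\text{ for some }m\ge n\big)\le10\,r_n.
$$
*Almost surely the flow at every vertex stops after finitely many steps.*

*Proof.* Averaging over the tie-breaking randomness shows that (9) remains true when $F$ depends on the whole process. The choice $F(x,y)=h(y)\mathbf 1\{x\in U,\ \varphi(x)=y\}$ shows that the first and last terms of (2) are equal. The proof of (1) therefore applies unchanged, except for (6). We replace (6) by
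$$
\mathbb P(o\text{ has a tie at time }m)\le8\varepsilon_m. \tag{10}
$$

Let $p(x,y)$ be the conditional probability that $a_m(x)=y$, given $(G,o,C_m)$. Then $\lambda=\sum_xp(x,o)$ is the conditional mean of $D=D_m(o)$. Draw an extra vertex $a'$ from $p(o,\cdot)$, conditionally independently of all the actual choices at time $m$.

If $o$ has a tie, then $a'\ne a_m(o)$ with conditional probability at least $1/2$. When $a'\neq a_m(o)$, one of the following two events occurs.

- *Some $x\ne o$ has $a_m(x)=a'$.* Exchanging $a'$ and $a_m(o)$ shows that this event has the same probability as a merger at $o$. By (5), that is at most $2\varepsilon_m$.
- *$D_m(a')=0$.* By (9), conditional Jensen and (3), this event has probability
$$
\mathbb E\sum_yp(o,y)\mathbf 1\{D_m(y)=0\}=\mathbb E[\lambda;\,D=0]\le\varepsilon_m+\mathbb E(\lambda-1)^+\le\varepsilon_m+\mathbb E(D-1)^+=2\varepsilon_m.
$$

This proves (10), so the constant in (8) becomes $2+8=10$.

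Finally, let $F(x,y)$ be the indicator that $a_m(x)\ne x$ for infinitely many $m$. We have shown that the left side of (9) is zero. So the right side is zero, and almost surely there is no such vertex $x$. Local finiteness then implies that the flow at every vertex stops. $\qquad\blacksquare$
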